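\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Out}{\textnormal{Out}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A short proof of criticality for Ising models on circle patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ising model, circle patterns, criticality, Wirtinger inequality}
\subjclass[2020]{82B20, 60K35}

\begin{document}

\begin{abstract}
Lis proved that the Ising model on the dual of a circle pattern has a magnetic phase transition at explicit local coupling constants.
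We give a short proof of this theorem directly from the high-temperature expansion.
Exponential decay comes from Wirtinger's inequality applied around each vertex, and magnetic order from a telescoping sum of square roots.
\end{abstract}

\maketitle

\section{Introduction}
The critical temperature of the square-lattice Ising model was located by Kramers and Wannier~\cite{KW} and confirmed by Onsager~\cite{Onsager}.
Much later it was determined for doubly periodic graphs by Li~\cite{Li} and by Cimasoni and Duminil-Copin~\cite{CimDum}.
Without periodicity, the classical examples are Baxter's models on isoradial graphs~\cite{Baxter}, whose criticality was proved in~\cite{LisNorm}, following~\cite{KLM}.

Lis~\cite{Lis} extended this to circle patterns, in which the circumscribed circles may have different radii.
His proof is built on the Kac--Ward matrix~\cite{KacWard}. It uses the determinant formula for graphs with crossing edges, the identification of the inverse matrix with a fermionic observable~\cite{LisInv,Cimasoni}, the computation of an operator norm~\cite{LisNorm}, and an explicit null vector.
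It is completed by a differential inequality of Duminil-Copin and Tassion~\cite{DCT}, which is derived there from random currents and the switching lemma.
Circle patterns are also a special case of Chelkak's s-embeddings~\cite{Chelkak}, on which discrete complex analysis has since produced crossing estimates~\cite{Chelkak2,Mahfouf,ChelkakWei}.
We do not know of an earlier proof of Lis's theorem, in its full generality, other than the original one.

In this article we prove the theorem without matrices, determinants, winding angles or currents.
The basic operation is to add one edge to a configuration of the high-temperature expansion, which moves an odd vertex by one step.
Combined with Wirtinger's inequality, it shows that a certain sum of squares contracts from each distance to the next when $\beta<1$.
At $\beta=1$ it cancels all interior terms of a telescoping sum, and leaves a lower bound on the correlations with the boundary of any finite set.
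Besides the expansion itself, the only facts about the Ising model that we quote are the Griffiths inequalities, the Edwards--Sokal coupling and the FKG inequality.

The overall plan, an $\ell^2$ contraction for $\beta<1$ and a boundary estimate fed into a differential inequality for $\beta>1$, is that of~\cite{Lis}.
The signed sums below are order-disorder correlators of Kadanoff and Ceva~\cite{KC}, and their local relations are well known~\cite{Mercat,CCK}.
Summing such relations over a domain is a method of Smirnov~\cite{Smirnov}, used for critical points in~\cite{DCS,BDC}.
Our contribution is the direct derivation of the two estimates, and in particular the use of Wirtinger's inequality and the closed formula~\eqref{eq:psi} for the phases.

Sect.~\ref{sec:main} contains the definitions and statements. The two estimates are established in Sect.~\ref{sec:expansion}, and the theorem is deduced in Sect.~\ref{sec:proof}. Appendix~\ref{app} gives a short proof of the differential inequality.

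\section{Main results}\label{sec:main}
Let $\G=(V,E)$ and $\G^*$ be a dual pair of infinite planar graphs, drawn in $\mathbb C$ with straight edges.
We call $\G^*$ a \emph{circle pattern} if its face corresponding to each $v\in V$ is inscribed in a circle centered at $v$, and contains $v$ in its closure. We call this the face of $v$, and denote the radius by $r_v$.
For an edge $e=\{v,u\}$, let $2\theta_{(v,u)}$ be the angle under which the dual edge $e^*$ is seen from $v$. Thus
\begin{equation}\label{eq:sum}
\sum_{u\sim v}\theta_{(v,u)}=\pi\qquad\text{for all } v\in V.
\end{equation}
Throughout we assume the \emph{bounded angle property}: for some $\varepsilon>0$, all these angles lie in $[\varepsilon,\frac\pi2-\varepsilon]$.
Then degrees in $\G$ are at most $\pi/\varepsilon$, and $e$ and $e^*$ are the diagonals of a convex kite.
The sides of the kites are radii of the circles, and two kites meet only along common sides and vertices.

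The coupling constants are defined by
\begin{equation}\label{eq:J}
\tanh J_{\{v,u\}}=\sqrt{\tau_{(v,u)}\tau_{(u,v)}},\qquad\text{where }\tau_{(v,u)}=\tan\tfrac{\theta_{(v,u)}}2 .
\end{equation}
They lie in a compact subset of $(0,\infty)$.
For a finite set $S\subset V$, let $E_S$ be the set of edges with both endpoints in $S$, and let $\Out_S$ be the set of directed edges $(v,u)$ with $v\in S$ and $u\notin S$.
We write $\langle\cdot\rangle^f_{S,\beta}$ and $\langle\cdot\rangle^+_{S,\beta}$ for the expectations on $\{-1,+1\}^S$ with weights
\[
\exp\Big(\beta\sum_{\{v,u\}\in E_S}J_{\{v,u\}}\sigma_v\sigma_u+\beta h\sum_{(v,u)\in\Out_S}J_{\{v,u\}}\sigma_v\Big),
\]
where $h=0$ and $h=1$ respectively.
By the Griffiths inequalities, correlations are nondecreasing in $\beta$ and converge as $S\nearrow V$. The limits are denoted by $\langle\cdot\rangle^f_{\G,\beta}$ and $\langle\cdot\rangle^+_{\G,\beta}$. Let $d$ be the graph distance on $\G$.

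\begin{theorem}[Lis~\cite{Lis}]\label{thm:main}
For a circle pattern with the bounded angle property and the coupling constants~\eqref{eq:J}, the following hold.
\begin{itemize}
\item[(i)] For each $\beta<1$ there is $C_\beta>0$ such that
\[
\langle\sigma_u\sigma_v\rangle^f_{\G,\beta}\le e^{-C_\beta d(u,v)}\qquad\text{for all }u,v\in V.
\]
\item[(ii)] If $R=\sup_u r_u<\infty$, then for all $v\in V$ and $\beta>1$,
\[
\langle\sigma_v\rangle^+_{\G,\beta}\ge 1-e^{-t_v(\beta-1)}\ge 1-\beta^{-t_v},\qquad\text{where }t_v=\sqrt{r_v/R}.
\]
In particular, one exponent $t>0$ works for all $v$ if also $\inf_u r_u>0$.
\end{itemize}
\end{theorem}

The bound in (ii) is slightly stronger than the original one, and does not depend on~$\varepsilon$. We also recover the result of~\cite{Lis} on the susceptibility.

\begin{corollary}\label{cor:susc}
If the radii are bounded away from $0$ and $\infty$, then for every $v\in V$ the sum $\sum_{u\in V}\langle\sigma_u\sigma_v\rangle^f_{\G,\beta}$ is finite exactly when $\beta<1$.
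\end{corollary}

\begin{remark}
The corresponding statement in~\cite{Lis} mentions only the lower bound on the radii explicitly, but its proof also uses the upper bound, which cannot be omitted.
Indeed, for large $N$ the points $e^{2\pi(k+ij)/N}$, $k\ge0$, $j\in\mathbb Z$, are the vertices of a circle pattern made of one regular $N$-gon and mutually similar, nearly square trapezoids.
The graph $\G$ is then a half-infinite cylinder of circumference $N$, on which the susceptibility is finite for all~$\beta$.
\end{remark}

\section{The high-temperature expansion and two observables}\label{sec:expansion}
In this section we insert two kinds of factors into the high-temperature expansion.
Signs lead to a contraction at every vertex (Proposition~\ref{prop:contract}), and complex square roots lead to a lower bound at $\beta=1$ (Proposition~\ref{prop:lower}).

Fix $\beta>0$, a finite set $S\subset V$ and a vertex $o\in S$. Put $x_e=\tanh\beta J_e$ for $e\in E_S$, and $x_e=0$ otherwise.
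For $v\in V$, let $\cE_v$ consist of the sets $\omega\subset E_S$ whose vertices of odd degree are exactly $\{o\}\triangle\{v\}$. These collections are disjoint, and $\cE_v$ is empty for $v\notin S$.
Let $W(\omega)=Z^{-1}\prod_{e\in\omega}x_e$, where $Z$ is chosen so that $\cE_o$ has total weight $1$. The high-temperature expansion~\cite{vdW} is the identity
\begin{equation}\label{eq:hte}
\langle\sigma_o\sigma_v\rangle^f_{S,\beta}=\sum_{\omega\in\cE_v}W(\omega).
\end{equation}
For $e=\{v,u\}\in E_S$, adding the edge $e$ is a bijection
\begin{equation}\label{eq:bij}
\{\omega\in\cE_v: e\notin\omega\}\longrightarrow\{\omega\in\cE_u: e\in\omega\}
\end{equation}
which multiplies $W$ by $x_e$.

\subsection*{Signs}
The following lemma is the antiperiodic case of a discrete Wirtinger inequality of Izmestiev~\cite{Izm}. It takes the place of the norm computation of~\cite{LisNorm}.

\begin{lemma}\label{lem:wirtinger}
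Let $\theta_1,\dots,\theta_n\in(0,\pi)$ have sum $\pi$, and let $X_0,\dots,X_n$ be real numbers with $X_n=-X_0$. Then
\[
\sum_{k=1}^n\tan\tfrac{\theta_k}2\,(X_k+X_{k-1})^2\le\sum_{k=1}^n\cot\tfrac{\theta_k}2\,(X_k-X_{k-1})^2 .
\]
\end{lemma}
\begin{proof}
Divide $[0,\pi]$ into consecutive intervals $I_k$ of lengths $\theta_k$. On $I_k$, let $H$ be the solution of $H''=-H$ with endpoint values $X_{k-1}$ and $X_k$.
Measuring $t$ from the midpoint of $I_k$, we have $H=A\cos t+B\sin t$ with $X_k+X_{k-1}=2A\cos\frac{\theta_k}2$ and $X_k-X_{k-1}=2B\sin\frac{\theta_k}2$. Hence
\[
2\int_{I_k}(H'^2-H^2)=2(B^2-A^2)\sin\theta_k=\cot\tfrac{\theta_k}2(X_k-X_{k-1})^2-\tan\tfrac{\theta_k}2(X_k+X_{k-1})^2 .
\]
The rule $H(t+\pi)=-H(t)$ extends $H$ to a continuous, piecewise smooth, $2\pi$-periodic function of mean zero. By Parseval's identity, $\int_0^\pi(H'^2-H^2)\ge0$.
\end{proof}

Fix a vertex $b$ of $\G^*$. For a walk $\gamma$ on $\G^*$, let $\mu_\gamma(\omega)$ be $+1$ or $-1$ according as $\gamma$ crosses $\omega$ an even or odd number of times. For an edge $e=\{v,u\}$, define
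\[
Q(v,u)=\Big|\sum_{\omega\in\cE_v,\ e\notin\omega}\mu_\gamma(\omega)W(\omega)\Big|,
\]
where $\gamma$ is any walk from $b$ to an endpoint of $e^*$.

This does not depend on $\gamma$. Two such walks $\gamma,\gamma'$, joined by $e^*$ if necessary, form a closed walk.
Two configurations $\omega,\omega'$ in the sum avoid $e$ and differ by an edge-disjoint union of cycles, and by planarity the closed walk crosses each cycle an even number of times.
So $\mu_\gamma(\omega)\mu_{\gamma'}(\omega)$ is the same for all terms.

\begin{proposition}\label{prop:contract}
Suppose that $x_e\le s\tanh J_e$ for all $e$, and let $v\ne o$. Then
\begin{equation}\label{eq:contract}
\sum_{u\sim v}\tau_{(v,u)}Q(v,u)^2\le s^2\sum_{u\sim v}\tau_{(u,v)}Q(u,v)^2 .
\end{equation}
If moreover $b$ is a vertex of the face of $v$, then
\begin{equation}\label{eq:recover}
\langle\sigma_o\sigma_v\rangle^f_{S,\beta}\le\sum_{u\sim v}x_{\{v,u\}}Q(u,v).
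\end{equation}
\end{proposition}
\begin{proof}
Take a walk $\gamma_0$ from $b$ to a vertex of the face of $v$, and continue it once around this face.
Let $\gamma_k$ be the walk after $k$ additional steps, and let $e_k=\{v,u_k\}$ be the edge crossed in the $k$-th of them, where $k\le n=\deg v$. Set
\[
X_k=\sum_{\omega\in\cE_v}\mu_{\gamma_k}(\omega)W(\omega).
\]
Since $v$ has odd degree in each $\omega\in\cE_v$, we have $X_n=-X_0$.
Passing from $X_{k-1}$ to $X_k$ changes the sign of exactly the terms with $e_k\in\omega$. By~\eqref{eq:bij}, with $v$ and $u$ exchanged,
\[
|X_k+X_{k-1}|=2Q(v,u_k),\qquad |X_k-X_{k-1}|=2x_{e_k}Q(u_k,v).
\]
Now~\eqref{eq:contract} follows from Lemma~\ref{lem:wirtinger}, condition~\eqref{eq:sum}, and the bound $x_{e_k}^2/\tau_{(v,u_k)}\le s^2\tau_{(u_k,v)}$.
For~\eqref{eq:recover}, take $\gamma_0$ of length zero. Then
\[
\langle\sigma_o\sigma_v\rangle^f_{S,\beta}=X_0=\tfrac12(X_0-X_n)\le\tfrac12\sum_{k=1}^n|X_k-X_{k-1}|.\qedhere
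\]
\end{proof}

\subsection*{Square roots}
From now on $b$ is a vertex of the face of $o$, and $\sqrt{\,\cdot\,}$ is the principal branch, which is continuous off $(-\infty,0]$.
We will attach to each $\omega\in\cE_v$ a square root of $(z-v)/(o-b)$, for $z$ on the boundary of the face of $v$, whose sign is compatible with~\eqref{eq:bij}.
The function $\sqrt{z-v}$ is the spinor of~\cite{Mercat,Chelkak}, and corresponds to the null vector of~\cite{Lis}.
Our choice of sign is in the spirit of Hopf's proof of the Umlaufsatz~\cite{Hopf}, where a curve's turning is measured from its two endpoints.

Orient $\omega\in\cE_v$ as a unit flow from $o$ to $v$, that is, as an edge-disjoint union of directed cycles and a directed path from $o$ to $v$ (empty if $v=o$). For $z$ not on $\omega$, put
\[
g_\omega(z)=\prod_{(p,q)\in\omega}\sqrt{\frac{z-q}{z-p}},\qquad\text{so that}\qquad g_\omega(z)^2=\frac{z-v}{z-o}.
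\]
Each factor is continuous off the segment $[p,q]$.
Any other such orientation is obtained by reversing a union of directed cycles. This divides $g_\omega$ by the product of $(z-q)/(z-p)$ over these cycles, which is $1$. So $g_\omega$ does not depend on the orientation.

Next, for an edge $e$ and points $y\in e$, $z\in e^*$ of the closed segments, put
\[
\kappa_e(y,z)=\sqrt{\frac{z-o}{y-b}} .
\]
The ratio is finite and nonzero. If it equals $-\lambda<0$, then $\frac{z+\lambda y}{1+\lambda}=\frac{o+\lambda b}{1+\lambda}$.
The right side is an inner point of the radius $[o,b]$. The left side lies in the interior of the kite of $e$, unless $[y,z]$ is a side of this kite, in which case it is an inner point of that side. Hence $(y,z)=(o,b)$.
If this corner belongs to the rectangle $e\times e^*$, then its punctured neighborhoods there are connected, so the ratio approaches $-1$ from only one side of the real axis. We define $\kappa_e(o,b)$ as the resulting limit.
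Thus $\kappa_e$ is continuous on $e\times e^*$, and its value at a corner other than $(o,b)$ does not depend on $e$.

Finally, let $\omega\in\cE_v$, let $e$ be an edge of $\G$ incident to $v$, and let $f_-,f_+$ be the endpoints of $e^*$ in counterclockwise order as seen from $v$. For $z\in e^*$ not on $\omega$, define
\begin{equation}\label{eq:psi}
\psi_{\omega,e}(z)=\kappa_e(v,z)\,g_\omega(z)\,g_\omega(b),\qquad\text{so that}\qquad\psi_{\omega,e}(z)^2=\frac{z-v}{o-b},
\end{equation}
and set $D(\omega,e)=\psi_{\omega,e}(f_+)-\psi_{\omega,e}(f_-)$.

\begin{lemma}\label{lem:D}
Let $\omega\in\cE_v$.
\begin{itemize}
\item[(a)] The sum of $D(\omega,e)$ over the edges $e$ incident to $v$ is $2i$ if $v=o$, and $0$ otherwise.
\item[(b)] If $e=\{v,u\}\notin\omega$, then $|D(\omega,e)|\le2\sqrt{r_u/r_o}\,\tanh J_e$.
\item[(c)] If $e=\{v,u\}\in E_S\setminus\omega$, then $D(\omega,e)=-\tanh J_e\cdot D(\omega\cup\{e\},e)$.
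\end{itemize}
\end{lemma}
\begin{proof}
(a) The sum telescopes around the face of $v$, except at $b$ when $v=o$.
In that case $g_\omega(b)^2=1$, and letting $z\to b$ along $e^*$ shows that $\kappa_e(o,b)=\pm i$ when $b=f_\pm$. What remains is $i-(-i)=2i$.

(b) Write $\theta=\theta_{(v,u)}$ and $\theta'=\theta_{(u,v)}$. The length of $e^*$ is $2r_v\sin\theta=2r_u\sin\theta'$, so~\eqref{eq:J} is equivalent to
\begin{equation}\label{eq:kite}
\sqrt{r_v}\,\sin\tfrac\theta2=\tanh J_e\cdot\sqrt{r_u}\,\cos\tfrac{\theta'}2 .
\end{equation}
Since $e\notin\omega$, the function $\psi_{\omega,e}$ is continuous on $e^*$. From $f_-$ to $f_+$ the argument of $z-v$ increases by $2\theta$. So by~\eqref{eq:psi} there is a number $c$ with $|c|=r_o^{-1/2}$ such that
\begin{equation}\label{eq:Dv}
\psi_{\omega,e}(f_\pm)=c\sqrt{r_v}\,e^{\pm i\theta/2},\qquad D(\omega,e)=2ic\sqrt{r_v}\,\sin\tfrac\theta2 .
\end{equation}
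Together with~\eqref{eq:kite} this gives (b).

(c) Let $\omega'=\omega\cup\{e\}\in\cE_u$. Directing $e$ from $v$ to $u$, we get $g_{\omega'}(z)=g_\omega(z)\sqrt{(z-u)/(z-v)}$.
For $f=f_\pm$, the function $y\mapsto\kappa_e(y,f)\sqrt{(b-y)/(b-v)}$ is continuous on $e$ and has constant square, so it takes the same value at $u$ and at $v$. Therefore
\[
\psi_{\omega',e}(f_\pm)=\psi_{\omega,e}(f_\pm)\sqrt{\frac{f_\pm-u}{f_\pm-v}}=c\sqrt{r_u}\,e^{\pm i(\pi-\theta')/2},
\]
because the last ratio equals $\frac{r_u}{r_v}e^{\pm i(\pi-\theta-\theta')}$ and $0<\pi-\theta-\theta'<\pi$.
Seen from $u$, the order of $f_-$ and $f_+$ is reversed, and so $D(\omega',e)=-2ic\sqrt{r_u}\cos\frac{\theta'}2$. Comparing with~\eqref{eq:Dv} and~\eqref{eq:kite} gives (c).
\end{proof}

\begin{proposition}\label{prop:lower}
For every finite $S\subset V$ and every $o\in S$,
\[
\sum_{(v,u)\in\Out_S}\sqrt{r_u}\,\tanh J_{\{v,u\}}\,\langle\sigma_o\sigma_v\rangle^f_{S,1}\ge\sqrt{r_o}.
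\]
\end{proposition}
\begin{proof}
Take $\beta=1$. Since $\cE_o$ has total weight $1$, part (a) of Lemma~\ref{lem:D} gives
\[
\sum_{v\in S}\ \sum_{\omega\in\cE_v}\ \sum_{e\ni v}W(\omega)D(\omega,e)=2i .
\]
By~\eqref{eq:bij} and part (c), the terms with $e\in E_S$ cancel in pairs $(\omega,e)$, $(\omega\cup\{e\},e)$.
In the other terms $e=\{v,u\}$ with $u\notin S$, so $e\notin\omega$. Bounding them by part (b) and summing over $\omega$ with~\eqref{eq:hte} yields the claim.
\end{proof}

\section{Proofs of main results}\label{sec:proof}
To obtain exponential decay we sum Proposition~\ref{prop:contract} over the complements of balls.
To obtain positive magnetization we insert Proposition~\ref{prop:lower} into the following variant of the inequality of Duminil-Copin and Tassion~\cite{DCT}, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:diff}
Let $\Lambda\subset V$ be finite, $o\in\Lambda$, and $m(\beta)=\langle\sigma_o\rangle^+_{\Lambda,\beta}$. Then for $\beta>0$,
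\[
m'(\beta)\ge(1-m(\beta))\min_{S:\,o\in S\subset\Lambda}\ \sum_{(v,u)\in\Out_S}J_{\{v,u\}}\langle\sigma_o\sigma_v\rangle^f_{S,\beta}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $s=\sup_e\tanh(\beta J_e)/\tanh J_e$. Since $\beta<1$ and the $J_e$ lie in a compact subset of $(0,\infty)$, we have $s<1$.
Also, $\tan\frac\theta2\le\frac{2\theta}\pi$ on $[0,\frac\pi2]$, so $\sum_{u\sim v}\tau_{(v,u)}\le2$ for all $v$ by~\eqref{eq:sum}.

Fix distinct vertices $o,w$ in a finite set $S$, and define $Q$ using a vertex $b$ of the face of $w$. Consider the finite sums
\[
A_n=\sum_{v:\,d(o,v)\ge n}\ \sum_{u\sim v}\tau_{(v,u)}Q(v,u)^2,\qquad n\ge0.
\]
Summing~\eqref{eq:contract} over all $v$ with $d(o,v)\ge n+1$ gives $A_{n+1}\le s^2A_n$.
Since $Q(o,u)\le1$, we also have $A_0\le2+A_1\le2+s^2A_0$. Hence $A_n\le2s^{2n}/(1-s^2)$.
By~\eqref{eq:recover} and the Cauchy--Schwarz inequality, with $n=d(o,w)$,
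\[
\langle\sigma_o\sigma_w\rangle^f_{S,\beta}\le s\sum_{u\sim w}\sqrt{\tau_{(w,u)}\tau_{(u,w)}}\,Q(u,w)\le s\sqrt{2A_{n-1}}\le\frac{2s^n}{\sqrt{1-s^2}} .
\]

It remains to absorb the prefactor. Conditioning on all spins other than $\sigma_w$ shows that $\langle\sigma_o\sigma_w\rangle^f_{S,\beta}\le a:=\tanh(\frac\pi\varepsilon\sup_eJ_e)<1$.
Choose $N$ with $2s^{N/2}\le\sqrt{1-s^2}$. The correlation is then at most $s^{n/2}$ for $n\ge N$, and at most $a^{n/N}$ for $n<N$. Letting $S\nearrow V$ proves (i).

(ii) Fix $o\in V$. We have $J_e\ge\tanh J_e$ and $r_u\le R$, and correlations are nondecreasing in $\beta$. So by Proposition~\ref{prop:lower}, the minimum in Lemma~\ref{lem:diff} is at least $t_o=\sqrt{r_o/R}$ whenever $\beta\ge1$.
Integrating $m'\ge t_o(1-m)$ from $1$ to $\beta$ and using $m(1)\ge0$, we get
\[
1-m(\beta)\le e^{-t_o(\beta-1)}\le\beta^{-t_o}.
\]
Letting $\Lambda\nearrow V$ proves (ii).
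\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:susc}]
Edges of $\G$ have length at most $2R$, and the face of $v$ contains the disc of radius $r_v\sin\varepsilon$ around $v$. So balls in $\G$ grow at most quadratically, and for $\beta<1$ the sum is finite by Theorem~\ref{thm:main}(i).
For $\beta\ge1$, apply Proposition~\ref{prop:lower} to the ball of radius $n$ around $o$. With the Griffiths inequalities it gives $\sum_{d(o,v)=n}\langle\sigma_o\sigma_v\rangle^f_{\G,\beta}\ge\frac\varepsilon\pi\sqrt{r_o/R}$ for every $n$.
\end{proof}

\appendix
\section{}\label{app}
We prove Lemma~\ref{lem:diff} by running the argument of~\cite{DCT} for Bernoulli percolation in the random-cluster model, with the FKG inequality in place of independence.
A different FKG-based derivation of an inequality of this type, for more general spins, appears in~\cite{EHL}.

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
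Merge all vertices outside $\Lambda$ into a single vertex $\bullet$, keeping every edge with an endpoint in $\Lambda$.
Let $\phi$ be the probability measure on sets $\eta$ of these edges with weights $2^{k(\eta)}\prod_{e\in\eta}(e^{2\beta J_e}-1)$, where $k(\eta)$ is the number of clusters. We use the following standard facts~\cite[Chapters 1 and 3]{Grimmett}.
\begin{itemize}
\item We have $m(\beta)=\phi(A)$, where $A=\{o\leftrightarrow\bullet\}$. Likewise, $\langle\sigma_o\sigma_v\rangle^f_{S,\beta}$ is the probability of $\{o\leftrightarrow v\}$ under the analogous measure on $(S,E_S)$.
\item Increasing events are nonnegatively correlated under $\phi$.
\item We have $\phi(e\in\eta)\ge p_e/2$, where $p_e=1-e^{-2\beta J_e}$.
\end{itemize}
Let $P_e$ be the event that $\eta\notin A$ and $\eta\cup\{e\}\in A$. The event $A\cup P_e$ is increasing, and $P_e$ is disjoint from both $A$ and $\{e\in\eta\}$. Hence
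\[
\Cov(\mathbf 1_A,\mathbf 1_{e\in\eta})=\Cov(\mathbf 1_{A\cup P_e},\mathbf 1_{e\in\eta})+\phi(P_e)\phi(e\in\eta)\ge\tfrac{p_e}2\phi(P_e).
\]
Differentiating the weights, we obtain
\[
m'(\beta)=\sum_e\frac{2J_e}{p_e}\Cov(\mathbf 1_A,\mathbf 1_{e\in\eta})\ge\sum_eJ_e\,\phi(P_e).
\]

Let $\mathcal S$ be the set of vertices not connected to $\bullet$ in $\eta$.
The event $\{\mathcal S=S\}$ does not involve the edges of $E_S$, and forces all edges leaving $S$ to be absent. Conditionally on it, $\eta\cap E_S$ therefore has the law of the analogous measure on $(S,E_S)$.
On this event, $P_e$ occurs if and only if $o\in S$ and $e=\{v,u\}$ for some $(v,u)\in\Out_S$ with $o\leftrightarrow v$. Thus
\[
\sum_eJ_e\,\phi(P_e)=\sum_{S:\,o\in S\subset\Lambda}\phi(\mathcal S=S)\sum_{(v,u)\in\Out_S}J_{\{v,u\}}\langle\sigma_o\sigma_v\rangle^f_{S,\beta}.
\]
The probabilities $\phi(\mathcal S=S)$ in this sum add up to $1-m(\beta)$, and the lemma follows.
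\end{proof}

\end{document}
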